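\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Zone}{\mathcal Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf Superpolynomially many radial solutions with the same number of nodes for the Schr\"odinger--Poisson--Slater equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the radial solutions of the Schr\"odinger--Poisson--Slater equation with a pure power nonlinearity are not determined by their number of nodes. For $3<q<10/3$, every mass $\omega\ge0$, and every large $k$, there are at least $2^{k^\delta}$ pairs of radial solutions with exactly $k$ nodes. In the zero-mass case the same holds for $14/5<q<3$, and for the eigenfunctions of the scaled eigenvalue problem at $q=3$. The solutions have many thin outer shells whose signs can be prescribed freely, which is impossible when $q>10/3$. The proof combines shooting from infinity with a Lyapunov function for the coupled system.
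\end{abstract}

\section{Introduction}

This paper concerns the structure of the set of radial solutions of
\begin{equation}\label{sps}
-\Delta u+\omega u+\phi_u\,u=\lambda\,|u|^{q-2}u\quad\text{in }\R^3,\qquad \phi_u=\frac1{4\pi|x|}\star u^2,
\end{equation}
where $\omega\ge0$ and $\lambda>0$. The associated energy is
\[
\Phi(u)=\frac12\int_{\R^3}\big(|\nabla u|^2+\omega u^2\big)\,dx+\frac14\int_{\R^3}\phi_u\,u^2\,dx-\frac\lambda q\int_{\R^3}|u|^q\,dx.
\]
In the terminology of Mercuri and Perera \cite{MP}, the equation is subscaled for $q<3$ and superscaled for $q>3$. In both cases a rescaling reduces it to $\lambda=1$. For $q=3$ and $\omega=0$ it is invariant under $u\mapsto t^2u(t\,\cdot)$, and $\lambda$ is an eigenvalue parameter.

\subsection{Motivations}

Minimax methods give infinitely many radial solutions of \eqref{sps}. For $3<q<6$ this is due to Ambrosetti and Ruiz \cite{AR} when $\omega>0$ and to Ianni and Ruiz \cite{IR} when $\omega=0$. Sequences of eigenvalues for $q=3$ were constructed in \cite{IR,MP}. For $\omega=0$ and $18/7<q<3$, the minimizer found by Ruiz \cite{R2} was completed to an infinite sequence in \cite{MP}. For $4\le q<6$ and $\omega>0$, Ianni \cite{I} obtained a pair of solutions with any prescribed number of nodes, that is, of zeros in $0<r<\infty$ (see also Kim and Seok \cite{KS} and R.~Tang et al.\ \cite{TGW}).

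All these results produce a sequence indexed by one integer. One would like to know whether such a sequence can account for all radial solutions. For the eigenvalue problem, this possibility is left open in \cite{MP}.

Without the Coulomb term the answer is yes. Berestycki and Lions \cite{BL} conjectured that, for suitable nonlinearities, there is exactly one pair of radial solutions with $k$ nodes. For subcritical powers this was proved by Kwong \cite{K} when $k=0$ and by M.~Tang \cite{T} when $k\ge1$. Recent extensions to other local nonlinearities include \cite{CW,LSZ}. Counterexamples to uniqueness, such as that of D\'avila et al.\ \cite{DPG}, use nonlinearities that are not pure powers.

We show that the Coulomb term destroys this picture for a pure power, in all three scaling regimes and with no small parameter in the equation. We know of no earlier result that gives two different pairs of sign-changing radial solutions of \eqref{sps} with the same number of nodes.

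\subsection{Main results}

For a radial solution $u$, we call the connected components of
\[
\Big\{r>0:\ \lambda\,|u(r)|^{q-2}\ge\tfrac12\,\big(\omega+\phi_u(r)\big)\Big\}
\]
the \emph{shells} of $u$. We number them from the outside in. The sign of a shell is the sign of $u$ on it.

\begin{theorem}\label{main}
Let $14/5<q<10/3$ and $\omega\ge0$, with $\omega=0$ if $q\le3$. There are $\delta>0$ and $k_0$ with the following property. Let $k\ge k_0$, $N=\lceil k^\delta\rceil+1$, and $\sigma_1,\dots,\sigma_N\in\{-1,1\}$. Then \eqref{sps} has a radial solution $u\in C^2(\R^3)\cap H^1(\R^3)$ such that
\begin{enumerate}
\item[(i)] $u$ has exactly $k$ nodes,
\item[(ii)] the $j$-th shell of $u$ has sign $\sigma_j$ for $j=1,\dots,N$,
\item[(iii)] $r^2(\omega+\phi_u)\ge k^\delta$ outside the $N$-th shell, and $\int_{\R^3}|u|^q\,dx\le k^{1/\delta}$.
\end{enumerate}
Here $\lambda=1$ if $q\ne3$. If $q=3$, then $\lambda\in(0,k^{1/\delta}]$ depends on $u$.
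\end{theorem}

In the following corollaries, $\delta>0$ denotes a constant depending only on $q$ and $\omega$.

\begin{corollary}[Superscaled case]\label{c1}
Let $3<q<10/3$, $\omega\ge0$, and $\lambda=1$. For every large $k$, equation \eqref{sps} has at least $2^{k^\delta}$ pairs of radial solutions with exactly $k$ nodes. For every large $c$, it has at least $2^{c^\delta}$ pairs of radial solutions with $\Phi(u)\le c$.
\end{corollary}

\begin{corollary}[Scaled eigenvalue problem]\label{c2}
Let $q=3$ and $\omega=0$, and identify eigenfunctions that differ by scaling or sign. For every large $k$, there are at least $2^{k^\delta}$ radial eigenfunctions with exactly $k$ nodes. For every large $\Lambda$, there are at least $2^{\Lambda^\delta}$ radial eigenfunctions with eigenvalue at most $\Lambda$.
\end{corollary}

\begin{corollary}[Subscaled case]\label{c3}
Let $14/5<q<3$, $\omega=0$, and $\lambda=1$. For every large $k$, equation \eqref{sps} has at least $2^{k^\delta}$ pairs of radial solutions with exactly $k$ nodes.
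\end{corollary}

The next result shows that the upper bound $10/3$ in Theorem \ref{main} cannot be increased.

\begin{proposition}\label{sharp}
Let $10/3<q<6$, $\omega\ge0$, and $\lambda=1$. There is a constant $Z_*=Z_*(q)$ such that the following holds for every nontrivial radial solution of finite energy. If $r^2(\omega+\phi_u)\ge Z_*$ between two consecutive shells, then these shells have opposite signs.
\end{proposition}

\subsection{Overview of the proof}

Let $V=\omega+\phi_u$. A thin shell is pulled inward by its surface tension and pushed outward by the electric field. The two forces balance when the average of $s=-rV'/V$ across the shell equals
\[
\kappa=\frac{4(q-2)}{q+2}.
\]
By Newton's theorem $s\le1$, so a balance is possible when $\kappa<1$, that is, when $q<10/3$. A shell that carries all the charge has average $1/2$. This corresponds to the exponent $18/7$, below which Ruiz \cite{R1} and D'Aprile and Wei \cite{DW} found semiclassical solutions concentrating on a sphere. For layers created by an external potential, see Ambrosetti et al.\ \cite{AMN} and Malchiodi et al.\ \cite{MNW}.

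In our solutions a highly oscillatory core supplies the missing charge. The outer shells are then individually in equilibrium and barely interact, so their signs are free.

We never need to describe the core. We shoot inward from infinity with two parameters and select the signs by nested intermediate value arguments along arbitrary paths. This device is familiar from chaotic ordinary differential equations (see Hastings and McLeod \cite{HM} and Papini and Zanolin \cite{PZ}). It yields a continuum of solutions that may be singular at the origin.

The main estimates come from a Lyapunov function. It is obtained by adding Coulomb stress terms to a generalized Poho\v zaev function of the type used by Shioji and Watanabe \cite{SW}. It governs the force balance in each shell. It also forces the number of nodes to be unbounded along the continuum, and a node can only be gained at a regular solution.

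\subsection{Open problems}

We do not prove that solutions with a given number of nodes are unique when $q\ge10/3$. Proposition \ref{sharp} only excludes our mechanism for $q>10/3$. Our argument also does not reach $q\le14/5$, and so it misses Slater's exponent $8/3$. Finally, our value of $\delta$ is far from optimal, and the true growth rate of the number of solutions with $k$ nodes remains to be found.

\section{Shooting from infinity}

\subsection{Setting}

In Sections 2 and 3, $q$ and $\omega$ are as in Theorem \ref{main}. The letters $c,C$ denote positive constants depending only on $q$ and $\omega$. Set
\[
\alpha=\frac4{q+2},\qquad \kappa=4(1-\alpha)\in\Big(\frac23,1\Big),\qquad \nu=\frac2{q-2}-\frac32\in(0,1).
\]
Let $\Theta$ be the positive even solution of $\Theta''=\Theta-\Theta^{q-1}$ on $\R$ that vanishes at infinity, and let $c_q=\int_\R\Theta^2\,dt$. For $Q\ge Q_0$, put
\[
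\mu=\frac4{c_q}\,Q^{-\nu},\qquad
\omega_Q=\begin{cases}\omega\,\mu^{(q-2)/(2(q-3))}&\text{if }q>3,\\ 0&\text{if }q\le3.\end{cases}
\]
The constant $Q_0$ will be large, and in particular $\mu,\omega_Q\le1$. We will solve
\begin{equation}\label{aux}
-\Delta u+\omega_Q\,u+\mu\,\phi_u\,u=|u|^{q-2}u
\end{equation}
with $Q$ as one of the unknowns.

Let $u$ solve \eqref{aux}. If $q\ne3$ and $B=\mu^{-(q-2)/(4(q-3))}$, then $B^{2/(q-2)}u(B\,\cdot)$ solves \eqref{sps} with $\lambda=1$. If $q=3$, then $\mu^{1/2}u$ solves \eqref{sps} with $\lambda=\mu^{-1/2}$. These changes of variables preserve the number of nodes, the signs of the shells, and the values of $r^2V$, where $V$ is the total potential.

Writing $w=ru$, we consider the system
\begin{equation}\label{sys}
w''=Vw-r^{2-q}|w|^{q-2}w,\qquad m'=\mu w^2,\qquad V'=-\frac{m^+}{r^2},
\end{equation}
where $m^+=\max\{m,0\}$. Let $\varphi(r)=e^{1-\sqrt r}$.

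\begin{lemma}\label{tail}
For each $\xi=(Q,h)\in[Q_0,\infty)\times[0,1]$, system \eqref{sys} has a solution on $[1,\infty)$ with
\[
w(1)=h,\qquad 0\le w\le\varphi,\qquad m(\infty)=Q,\qquad V(\infty)=\omega_Q,
\]
whose Cauchy data at $r=1$ depend continuously on $\xi$. It satisfies $V\ge Q/(2r)$, $|u|^{q-2}<V/2$, and $w'\le0$. Moreover, $w\equiv0$ if $h=0$ and $w>0$ if $h>0$.
\end{lemma}

\begin{proof}
Consider the continuous functions $0\le w\le\varphi$ with the norm $\|w\|=\sup|w|/\varphi$. Put
\[
m_w=Q-\mu\int_r^\infty w^2\,dt,\qquad V_w=\omega_Q+\int_r^\infty\frac{m_w}{t^2}\,dt.
\]
Then $V_w\ge Q/(2r)$. Let $\widetilde w$ solve
\[
-\widetilde w''+V_w\widetilde w=r^{2-q}w^{q-1},\qquad \widetilde w(1)=h,\qquad \widetilde w(\infty)=0.
\]
We have $-\varphi''+V_w\varphi\ge(Q-1)\varphi/(2r)$ and $r^{2-q}\varphi^{q-2}\le C/r$. So $0\le\widetilde w\le\varphi$ by comparison. Since $|V_{w_1}-V_{w_2}|\le C\|w_1-w_2\|/r$, the same comparison gives
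\[
\|\widetilde w_1-\widetilde w_2\|\le CQ^{-1}\|w_1-w_2\|.
\]
Hence there is a unique fixed point. Its continuity in $\xi$ follows from uniqueness and the Arzel\`a--Ascoli theorem. The bound $|u|^{q-2}\le C/r<V/2$ shows that $w$ is convex, so $w'\le0$. The last assertion follows from uniqueness and the strong maximum principle.
\end{proof}

We continue this solution toward the origin and set
\[
s=\frac{m^+}{rV}=-\frac{rV'}V,\qquad Z=r^2V,\qquad X=\frac{\mu w^2}V.
\]
The function $V-m^+/r$ has derivative $-\mu w^2/r$ where $m>0$, is constant where $m<0$, and tends to $\omega_Q$ at infinity. So $0\le s\le1$. It follows that $V$ is nonincreasing, $rV$ is nondecreasing, and $Z$ is increasing. Since $m\le Q$,
\begin{equation}\label{Vb}
\frac Q2\le V\le\frac{2Q}r\quad\text{for }r\le1.
\end{equation}
We also note that
\begin{equation}\label{log}
rs'=X-s(1-s)\quad\text{wherever }m>0.
\end{equation}

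\subsection{Behavior at the origin}

Let
\[
z=w-rw'=-r^2u',\qquad H=\frac12z^2+\frac1q\,r^{4-q}|w|^q.
\]

\begin{lemma}\label{H}
If $w$ solves the first equation in \eqref{sys} for $r\le r_1$ with $0\le V\le A/r$, then
\[
w(r)^2+z(r)^2\le Ce^{3Ar_1}\big(w(r_1)^2+H(r_1)\big)\quad\text{for }r\le r_1.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{z}
z'=-rVw+r^{3-q}|w|^{q-2}w,\qquad w(r)=\frac r{r_1}\,w(r_1)+r\int_r^{r_1}\frac z{t^2}\,dt,
\end{equation}
and $H'=-rVwz+\frac4q\,r^{3-q}|w|^q\ge-A|wz|$. Let $M(r)=w(r_1)^2+2\max_{[r,r_1]}H$. Then $z^2\le M$, and $w^2\le2M$ by \eqref{z}. So $M(r)\le M(r_1)+3A\int_r^{r_1}M\,dt$, and Gronwall's inequality applies.
\end{proof}

By \eqref{Vb} and Lemma \ref{H}, the solution exists on $(0,\infty)$, and $w$ is bounded locally uniformly in $\xi$. For $h>0$, let $n(\xi)$ be the number of zeros of $w$ in $(0,\infty)$. They are simple and lie in $(0,1)$.

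\begin{lemma}\label{origin}
The functions $w$ and $m$ extend continuously to $r=0$, jointly in $(r,\xi)$. For $h>0$ the following hold.
\begin{enumerate}
\item[(i)] $n(\xi)\le1+\int_0^1r^{3-q}|w|^{q-2}\,dr<\infty$.
\item[(ii)] For $\xi'$ near $\xi$, we have $n(\xi')=n(\xi)$ if $w(0)\ne0$, and $n(\xi')\in\{n(\xi),n(\xi)+1\}$ if $w(0)=0$.
\item[(iii)] If $w(0)=m(0)=0$, then $u\in C^2(\R^3)\cap H^1(\R^3)$ solves \eqref{aux} and $V=\omega_Q+\mu\phi_u$. Moreover, $|w(r)|\le CQM^3r^{2/3}$ on $(0,1]$, where $M=1+\sup|w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q<10/3$, \eqref{Vb} and \eqref{z} give $|z'|\le CQM^3r^{-1/3}$ on $(0,1]$. So $z$ extends continuously to $r=0$. By \eqref{z}, so does $w$, with $w(0)=z(0)$. The convergence is locally uniform in $\xi$, and the statement about $m$ follows.

Let $r_1<r_2$ be zeros of $w$. Then
\[
\int_{r_1}^{r_2}w'^2\,dr\le\int_{r_1}^{r_2}r^{2-q}|w|^q\,dr,\qquad w(r)^2\le r\int_{r_1}^{r_2}w'^2\,dt\quad\text{on }[r_1,r_2].
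\]
Hence $\int_{r_1}^{r_2}r^{3-q}|w|^{q-2}\,dr\ge1$, which proves (i). It also shows that all solutions with parameter near $\xi$ have at most one zero in a fixed small interval $(0,r_1]$. This proves (ii).

If $w(0)=0$, then \eqref{z} gives $|z|+|w|\le CQM^3r^{2/3}$. Using \eqref{z} again gives $z=O(r^{4/3})$, so $u$ is bounded. If also $m(0)=0$, then $m=\mu\int_0^rw^2\,dt$, and $V=\omega_Q+\mu\phi_u$ by Newton's theorem. Since $z(0)=0$, the function $u$ is a classical solution. At infinity, $w$ and $w'$ decay faster than any power of $r$.
\end{proof}

\subsection{A Lyapunov function}

Let $\gamma=(2-\kappa)\,\alpha(1-\alpha)\le1/3$, and set
\begin{gather*}
P=r^{2+\kappa/2}\Big[\frac12u'^2+\frac\alpha r\,uu'+\frac{\alpha(2\alpha-1)}{2r^2}\,u^2-\frac12Vu^2+\frac1q|u|^q\Big],\\
L=\mu P+\frac\kappa2\,r^{\kappa/2-1}Vm-\frac14\,r^{\kappa/2-2}m^2-\frac\gamma2\,r^{\kappa/2-3}m.
\end{gather*}
Both vanish at infinity. Since $2+\kappa/2=\alpha q=4-2\alpha$, the terms in $u'^2$, $uu'$, and $|u|^q$ cancel when $P$ is differentiated. This leaves
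\begin{equation}\label{P}
P'=\frac12\,r^{\kappa/2-1}Vw^2\Big(s-\kappa+\frac\gamma Z\Big).
\end{equation}
Where $m>0$, all terms of $L'$ that contain $w^2$ cancel, and
\begin{equation}\label{L}
L'=-\frac14\,r^{\kappa/2-2}Vm\Big[\kappa(2-\kappa)+\Big(\frac52\kappa-2\Big)s-\frac{\gamma(6-\kappa)}Z\Big].
\end{equation}
For $Z\ge8$ the bracket is at most $2$ and at least $\frac89-\frac13-\frac14>\frac14$. Define the normalized Poho\v zaev function
\[
p=\frac{4\mu P}{r^{\kappa/2}V^2}.
\]

\begin{lemma}\label{lyap}
Suppose $Z(r)\ge8$.
\begin{enumerate}
\item[(i)] If $m(r)\ge0$, then $L(r)\ge\frac1{32}\,r^{\kappa/2}\big(V(r)^2-\omega_Q^2\big)$.
\item[(ii)] $p(r)\ge-1$.
\item[(iii)] If $m(r)\ge0$, $r\le r_1\le er$, and $|p(r_1)|\le1$, then
\[
p(r)-(s(r)-\kappa)^2=p(r_1)-(s(r_1)-\kappa)^2+O\Big(\log\frac{r_1}r+\frac1{Z(r)}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{L}, $-L'(t)\ge\frac1{16}\,r^{\kappa/2}V(t)\,(-V'(t))$ for $t\ge r$. Integrating gives (i). Where $m\ge0$,
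\[
F:=\frac{4L}{r^{\kappa/2}V^2}=p+\kappa^2-(s-\kappa)^2-\frac{2\gamma s}Z.
\]
So (i) implies (ii) when $m(r)\ge0$. If $m(r)<0$, let $r_1>r$ be a zero of $m$. Then $\mu P(r_1)=L(r_1)\ge0$, and $P'\le0$ on $[r,r_1]$ by \eqref{P}. Hence $p(r)\ge0$. Finally, \eqref{L} gives $|rF'|\le C(1+|F|)$, which proves (iii).
\end{proof}

\subsection{Charge and number of nodes}

The next lemma allows solutions that are singular at the origin.

\begin{lemma}\label{count}
There is a constant $C_*$ such that, whenever $m(0)=0$,
\[
\sup|w|\le Q^{C_*},\qquad n(\xi)\le Q^{C_*},\qquad Q\le(n(\xi)+2)^{C_*}.
\]
\end{lemma}

\begin{proof}
We have $h>0$, $m\ge0$, and $\int_0^\infty w^2\,dr=Q/\mu$. For $r\ge1/Q$, \eqref{P} gives $|P'|\le CQ^3w^2$, so $|P|\le Q^C$ there. By the definition of $P$ and \eqref{Vb}, it follows that $|u|+|u'|\le Q^C$ on $[1/Q,1]$. Lemma \ref{H} with $r_1=1/Q$ and $A=2Q$ now gives the first inequality. The second follows from Lemma \ref{origin} (i).

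For the third, let $k=n(\xi)$ and define $r_0$ by $Z(r_0)=8$. By \eqref{Vb}, $4/Q\le r_0\le4Q^{-1/2}$. The function
\[
\widehat w(t)=r_0^{2/(q-2)-1}\,w(r_0t)
\]
solves the first equation in \eqref{sys} with the potential $\widehat V(t)=r_0^2V(r_0t)$. Since $rV$ is nondecreasing, $\widehat V\le8/t$ on $(0,1]$.

On $[1/2,1]$, the energy $\mathcal H=\frac12\widehat w'^2+\frac1q\,t^{2-q}|\widehat w|^q$ satisfies $|\mathcal H'|\le C(1+\mathcal H)$. If $\mathcal H(1)$ is large, then $\mathcal H$ is comparable to $\mathcal H(1)$ on this interval. Rescale $\widehat w$ near any point, with amplitude $\mathcal H(1)^{1/q}$ and length $\mathcal H(1)^{-(q-2)/(2q)}$. On bounded intervals the result is close to a nontrivial solution of $Y''+a|Y|^{q-2}Y=0$, with $a$ and the energy bounded above and away from zero. Such solutions are periodic and change sign. So every subinterval of $[1/2,1]$ of length $C\,\mathcal H(1)^{-(q-2)/(2q)}$ contains a zero of $\widehat w$.

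Therefore $\mathcal H(1)\le(k+2)^C$. By Lemma \ref{H}, $|\widehat w|\le(k+2)^C$ on $(0,1]$. Using $m(r_0)=\mu\int_0^{r_0}w^2\,dr$, we obtain
\[
L(r_0)\le(k+2)^C\mu\,r_0^{\kappa/2-4/(q-2)}.
\]
On the other hand, $L(r_0)\ge c\,r_0^{\kappa/2-4}$ by Lemma \ref{lyap} (i). Hence
\[
(k+2)^C\ge Q^\nu\,r_0^{-4(q-3)/(q-2)}.
\]
If $q\ge3$, the right-hand side is at least $Q^\nu$. If $q<3$, it is at least $cQ^{(5q-14)/(2(q-2))}$, because $r_0\ge4/Q$. Both exponents are positive.
\end{proof}

\section{Shells}

\subsection{The semiclassical zone}

Define the weight
\[
W=c_q\,\mu\,rV^\nu=4r\,(V/Q)^\nu.
\]
We will see that $W$ is asymptotically the jump of $s$ across a shell. We have
\begin{equation}\label{W}
1-\nu\le\frac{rW'}W\le1,\qquad W\le8r^{1-\nu}\ \text{ on }(0,1],\qquad W>1\ \text{ on }[1/2,1].
\end{equation}
Let
\[
\eta=Q_0^{-\theta},\qquad \frac1\theta=13+\frac2{1-\nu},\qquad \ell=\eta^5,\qquad \Zone=\{r\le1:W(r)\ge\eta\}.
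\]
From now on, $o(1)$ denotes a quantity that tends to zero as $Q_0\to\infty$, uniformly in $\xi\in[Q_0,\infty)\times[0,1]$. By \eqref{Vb} and \eqref{W},
\begin{equation}\label{zone}
Z\ge\eta^{-12},\qquad W\sqrt Z\ge\eta^{-5},\qquad \ell\sqrt Z\ge Z^{1/12}\qquad\text{in }\Zone.
\end{equation}

We use the normalized variables $y=V^{-1/(q-2)}u$ and $v=V^{-q/(2(q-2))}u'$, and we put
\[
G=\frac12v^2-\frac12y^2+\frac1q|y|^q+\frac\alpha{\sqrt Z}\,yv+\frac{\alpha(2\alpha-1)}{2Z}\,y^2.
\]
Then
\begin{equation}\label{G}
P=r^{2+\kappa/2}V^{q/(q-2)}G,\qquad p=\frac4{c_q}\,W\sqrt Z\,G,\qquad X=\frac1{c_q}\,W\sqrt Z\,y^2.
\end{equation}

The shells are the components of $\{|y|^{q-2}\ge1/2\}$, and they lie in $r<1$. We denote the outer end of the $j$-th shell by $b_j$ and its inner end by $a_j$. An interval is called \emph{quiet} if $|y|^{q-2}\le1/2$ on it. In this section the \emph{length} of $[r_1,r_2]$ means $\log(r_2/r_1)$.

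\begin{lemma}\label{trans}
At every point of $\Zone$ where $|y|^{q-2}=1/2$, the derivative of $|y|$ is nonzero and has the sign of $uu'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lyap} (ii), \eqref{zone}, and \eqref{G}, $G\ge-o(1)$. Hence $|v|\ge c$ at such a point. So $|ru'/u|=\sqrt Z\,|v/y|$ is large, while $|rV'/V|\le1$.
\end{proof}

Consequently, the ends of the shells depend continuously on $\xi$ as long as $W>\eta$ there, and the signs of these shells are locally constant. Moreover, the set of $\xi$ for which $b_j$ exists and $W(b_j)\ge2\eta$ is closed.

\begin{lemma}\label{quiet}
Let $J\subset\Zone$ be a quiet interval of length at most $2\ell$. If $r\in J$ splits $J$ into two parts of length at least $d$, then $|y(r)|\le Ce^{-cd\sqrt{Z(r)}}$. If $d=\ell$, then $|p(r)|+X(r)\le\ell$.
\end{lemma}

\begin{proof}
On $J$ we have $|w|''\ge\frac12V|w|$ in the sense of distributions, and $r$ and $V$ vary by factors $1+O(\ell)$. Comparison with a hyperbolic cosine gives the first bound. If $d=\ell$, then $|w''|\le V|w|$ gives the same bound for $v(r)$. By \eqref{zone} and \eqref{G},
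\[
|p|+X\le C\sqrt Z\,e^{-cZ^{1/12}}\le Z^{-5/12}\le\ell. \qedhere
\]
\end{proof}

\subsection{Crossing one shell}

For a shell with outer end $b$, set
\[
W_b=W(b),\qquad s_+=s(be^\ell),\qquad \rho=\frac{s_+-\kappa}{W_b}.
\]
We call the shell \emph{admissible} if $[b,be^{2\ell}]$ is quiet and
\begin{equation}\label{adm}
W_b\ge2\eta,\qquad s_+\ge\kappa,\qquad s_+-W_b\ge\frac{3\kappa-2}2.
\end{equation}
Then $W_b<1$, so $b<1/2$. We also have $\ell=o(W_b^2)$.

\begin{lemma}\label{shell}
An admissible shell is an interval $[a,b]$ of length $o(\ell)$, and the following hold.
\begin{enumerate}
\item[(i)] If $[ae^{-2\ell},a]$ is quiet, then $s_-:=s(ae^{-\ell})$ satisfies
\[
s_\pm=\kappa\pm\Big(\frac12+o(1)\Big)W_b.
\]
In particular, $W_b\le2(1-\kappa)+o(1)$ and $s_->1/4$.
\item[(ii)] If $\rho\le1/3$ or $\rho\ge1$, then the gap between this shell and the next has length less than $2\ell$. Let $r'$ be the largest zero of $uu'$ in this gap. If $\rho\le1/3$, then $u(r')=0$ and the next shell has the opposite sign. If $\rho\ge1$, then $u'(r')=0$ and the next shell has the same sign.
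\item[(iii)] If $\rho\le1/3$, then $m(0)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{quiet}, $|p(be^\ell)|\le\ell$. On the quiet interval $[b,be^\ell]$, \eqref{P} gives $|rP'|\le Cr^{2+\kappa/2}V^{q/(q-2)}$. Hence $G(b)=O(\ell)$. Put
\[
t=\sqrt{V(b)}\,(r-b),\qquad Y(t)=V(b)^{-1/(q-2)}u(r).
\]
On bounded intervals, $Y$ solves an equation that converges to $Y''=Y-|Y|^{q-2}Y$. Moreover, $|Y(0)|^{q-2}=1/2$, $Y(0)Y'(0)<0$, and the energy of $Y$ at $t=0$ is $o(1)$. So $Y$ is $o(1)$-close in $C^1_{\rm loc}$ to a fixed translate of $\pm\Theta$. In particular, the shell is an interval of length $O(Z^{-1/2})=o(\ell)$.

If $[ae^{-2\ell},a]$ is quiet, put $r'=ae^{-\ell}$. Otherwise the next shell ends at some $b'>ae^{-2\ell}$. By Lemma \ref{trans}, $uu'$ is negative at $b'$ and positive at $a$. In this case we let $r'$ be its largest zero in $(b',a)$.

In both cases the value of $t$ at $r'$ tends to $-\infty$, and
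\[
|Y(t)|\le Ce^{-c|t|}\quad\text{for }r\in[r',be^\ell].
\]
This follows directly from Lemma \ref{quiet}, except for $r\in[r',a]$ in the second case. There $|u|$ is increasing, so we can apply the lemma at the midpoint of $[r,a]$. By dominated convergence,
\[
m(be^\ell)-m(r')=\mu\int_{r'}^{be^\ell}w^2\,dr=(1+o(1))\,W_b\,bV(b).
\]
By \eqref{adm}, it follows that $m(r')>0$ and
\begin{equation}\label{drop}
D:=s_+-s(r')=(1+o(1))\,W_b.
\end{equation}
Lemma \ref{lyap} (iii) now gives
\begin{equation}\label{bal}
p(r')=(s_+-D-\kappa)^2-(s_+-\kappa)^2+O(\ell)=DW_b\,\big(1-2\rho+o(1)\big).
\end{equation}

(i) Here $|p(r')|\le\ell$ by Lemma \ref{quiet}. So $\rho=1/2+o(1)$, and \eqref{drop} gives the formula for $s_-$. The last assertions follow from $s_+\le1$ and $2\kappa-1>1/3$.

(ii) The gap is short by (i). If $u(r')=0$, then $G(r')>0$. If $u'(r')=0$, then $G(r')<0$, because $|y(r')|^{q-2}\le1/2$. So \eqref{bal} determines which case occurs. In the gap, $(r^2u')'$ has the sign of $u$. Hence $|u|$ increases as $r$ decreases from $r'$ to $b'$, and this determines the sign of the next shell.

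(iii) Suppose $m(0)\ge0$, and let $J=[r'e^{-\eta^3},r']\subset\Zone$. By \eqref{drop} and \eqref{log}, $\kappa-s\ge W_b/2$ on $J$, while $0\le s_+-\kappa\le W_b/3$. Lemma \ref{lyap} (iii) with $r_1=be^\ell$ then gives
\[
\ell<\frac{W_b^2}8\le p\le C\quad\text{on }J.
\]
By Lemma \ref{quiet}, every subinterval of $J$ of length $2\ell$ meets a shell. By \eqref{G}, $y$ and $v$ are bounded on $J$. So each point of a shell has a neighborhood of length $c/\sqrt Z$ on which $|y|\ge c$. This neighborhood contributes at least $cW_b$ to $\int X\,dr/r$. There are at least $c\eta^3/\ell$ disjoint neighborhoods of this kind in $J$, so
\[
\int_JX\,\frac{dr}r\ge\frac c\eta.
\]
But this integral is at most $2$ by \eqref{log}, a contradiction.
\end{proof}

\begin{lemma}\label{gap}
There is a constant $C_0\ge1$ with the following property. Let $[a,b]$ be an admissible shell, and let $b'$ be the outer end of the next shell. Suppose $W(b')\ge2\eta$ and $\log(a/b')=C_0W_b$. Then $s(b'e^\ell)\ge\kappa+W(b')$.
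\end{lemma}

\begin{proof}
By Lemma \ref{shell} (i), $s(ae^{-\ell})\ge\max\{\kappa-W_b,1/4\}$. On $[b'e^\ell,ae^{-\ell}]$ we have $X\le\ell$ by Lemma \ref{quiet}. Let $d=(1-\kappa)/2$. By \eqref{log}, $-rs'\ge c$ at those points of this interval where $1/4\le s\le\kappa+d$. So for $C_0$ large,
\[
s(b'e^\ell)\ge\min\big\{\kappa+d,\ \kappa-W_b+c\,(C_0W_b-2\ell)\big\}\ge\kappa+\min\{d,W_b\}.
\]
By \eqref{W}, $W(b')\le W_b\,e^{-(1-\nu)C_0W_b}$. This is at most $\min\{W_b,d\}$ if $C_0\ge1/((1-\nu)d)$.
\end{proof}

\subsection{Prescribing the signs}

Let $C_1=e^{C_0+1}+2/(1-\kappa)$. Fix $N\le1/(2C_1\eta)$ and $\sigma\in\{-1,1\}^N$ with $\sigma_1=1$. Let $K_\sigma$ be the set of $\xi$ such that $m(0)=0$, the first $N$ shells exist and have signs $\sigma_1,\dots,\sigma_N$, and $W(b_N)\ge2\eta$. This set is closed by Lemmas \ref{origin} and \ref{trans}.

\begin{proposition}\label{paths}
Every path in $[Q_0,\infty)\times[0,1]$ from $\{h=1\}$ to $\{h=0\}$ meets $K_\sigma$.
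\end{proposition}

\begin{proof}
We construct nested subpaths $\Gamma_1\supset\dots\supset\Gamma_N$ with two properties:
\begin{enumerate}
\item[$(A_j)$] along $\Gamma_j$, the first $j$ shells have signs $\sigma_1,\dots,\sigma_j$, the $j$-th shell is admissible, and $W(b_j)\ge1/(C_1j)$;
\item[$(B_j)$] the $j$-th shell has $\rho\le1/3$ at one end of $\Gamma_j$ and $\rho\ge1$ at the other.
\end{enumerate}

\emph{Step 1: the first shell.} If $h=0$, there is no shell. If $h=1$, then $b_1\ge1/2$. Indeed, otherwise $w''\ge Qw/4$ on $[1/2,1]$, so $w(1/2)\ge\cosh(\sqrt Q/4)$, which is incompatible with $|u|^{q-2}\le V/2$. Thus $W(b_1)>1$ when $h=1$.

By continuity, there is a subpath $\Gamma_1$ along which $W(b_1)$ goes from $3(1-\kappa)<1$ to $(1-\kappa)/2$ and stays between these values. Along it, $c\le b_1<1/2$ by \eqref{W}. The function $w$ is positive, convex, and decreasing on $[b_1,\infty)$. So at $r=b_1e^\ell$, Lemma \ref{quiet} gives
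\[
Q-m(r)\le\mu\,w(r)^2+C=X(r)V(r)+C=o(Q).
\]
Since $V\le1+Q/r$, it follows that $s_+=1-o(1)$. This gives $(A_1)$ and $(B_1)$.

\emph{Step 2: an infinite gap.} We claim that $\Gamma_j$ contains a point at which $uu'>0$ on $(0,a_j]$.

Suppose $uu'$ has a largest zero $r'$ in $(0,a_j)$. Then $|u|$ is increasing on $[r',a_j]$, and $V$ is nonincreasing. Hence $|u(r')|^{q-2}<V(r')/2$. So $r'$ is either a simple zero of $u$ or a simple zero of $u'$, but not both. These alternatives define disjoint open subsets of the parameter interval of $\Gamma_j$. Both are nonempty by $(B_j)$ and Lemma \ref{shell} (ii). The claim follows by connectedness.

At such a point the interval $(0,a_j]$ is quiet, and there is no further shell. At $r=a_je^{-\ell}$ we have $m(r)>rV/4$ by Lemma \ref{shell} (i). Also,
\[
\mu\int_0^rw^2\,dt\le\mu\,r\,w(r)^2=X\,rV\le\ell\,rV.
\]
So $m(0)>0$ at this point.

\emph{Step 3: from $j<N$ to $j+1$.} Write $W_j=W(b_j)$. By \eqref{W}, on $[a_je^{-C_0W_j},a_j]$ we have
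\begin{equation}\label{rec}
\frac1W\le\frac{e^{(C_0+1)W_j}}{W_j}\le\frac1{W_j}+e^{C_0+1}\le C_1(j+1)\le\frac1{2\eta}.
\end{equation}
Therefore
\[
g=\min\big\{\log(a_j/b_{j+1}),\ C_0W_j\big\}
\]
is continuous along $\Gamma_j$, where $g=C_0W_j$ if there is no next shell.

By Lemma \ref{shell} (ii), $g<2\ell$ at both ends of $\Gamma_j$, and the next shell has sign $\sigma_{j+1}$ at one of them. Start at that end and stop when $g$ first equals $C_0W_j$. This happens by Step 2. Along this part of the path, the $(j+1)$-st shell exists and keeps its sign.

Now discard the portion before the last point at which $g=2\ell$. Along what remains, Lemma \ref{shell} (i) applies to the $j$-th shell. At the initial point,
\[
s(b_{j+1}e^\ell)=s(a_je^{-\ell})<\kappa.
\]
At the final point, $s(b_{j+1}e^\ell)\ge\kappa+W(b_{j+1})$ by Lemma \ref{gap}.

Let $\Gamma_{j+1}$ be the portion that starts at the last point at which $s(b_{j+1}e^\ell)=\kappa$. Then $(B_{j+1})$ holds. Along $\Gamma_{j+1}$,
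\[
s(b_{j+1}e^\ell)-W(b_{j+1})\ge\kappa-W_j\ge3\kappa-2-o(1).
\]
So the new shell is admissible, and \eqref{rec} completes the proof of $(A_{j+1})$.

\emph{Step 4: conclusion.} At one end of $\Gamma_N$ we have $m(0)<0$ by Lemma \ref{shell} (iii). At some point of $\Gamma_N$ we have $m(0)>0$ by Step 2. So $m(0)=0$ somewhere on $\Gamma_N$, and that point lies in $K_\sigma$.
\end{proof}

\section{Proofs of the main results}

We use a standard fact of plane topology (see, e.g., \cite{PZ}). If a compact subset of a rectangle meets every path in the rectangle that joins two given opposite sides, then it has a connected subset that meets the other two sides.

\begin{proof}[Proof of Theorem \ref{main}]
Since the equation is odd, we may assume that $\sigma_1=1$. Let $C_*$ be as in Lemma \ref{count}, and take $Q_0=k^{1/C_*}$. Then $1/\eta=k^{\theta/C_*}$. If $\delta<\theta/C_*$ and $k$ is large, the results of Sections 2 and 3 apply with $N=\lceil k^\delta\rceil+1$.

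Let $Q_1=\max\{Q_0,(k+2)^{C_*}\}+1$. By Proposition \ref{paths}, there is a connected set
\[
\mathcal C\subset K_\sigma\cap\big([Q_0,Q_1]\times[0,1]\big)
\]
that meets both $\{Q=Q_0\}$ and $\{Q=Q_1\}$. On $\mathcal C$ we have $m(0)=0$ and $h>0$. By Lemma \ref{count}, $n\le k$ at the points of $\mathcal C$ with $Q=Q_0$, and $n>k$ at those with $Q=Q_1$.

By Lemma \ref{origin} (ii), the set $\{n>k\}$ is open in $\mathcal C$. Since $\mathcal C$ is connected, the set $\{n\le k\}$ is not open in $\mathcal C$. By the same lemma, there must be a point of $\mathcal C$ with $n=k$ and $w(0)=0$.

By Lemma \ref{origin} (iii), the corresponding $u$ solves \eqref{aux}. It has exactly $k$ nodes and the prescribed signs, and $Z\ge\eta^{-12}\ge k^\delta$ for $r\ge b_N$. Lemmas \ref{tail}, \ref{origin} (iii), and \ref{count} give
\[
\int_{\R^3}|u|^q\,dx=4\pi\int_0^\infty r^{2-q}|w|^q\,dr\le Q^C.
\]
We now return to \eqref{sps} as in Section 2.1. The scaling factors, and $\lambda$ when $q=3$, are constant multiples of powers of $Q$, and $Q\le Q_1\le k^C$. Decreasing $\delta$ if necessary completes the proof.
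\end{proof}

\begin{proof}[Proofs of Corollaries \ref{c1}, \ref{c2}, and \ref{c3}]
The signs of the shells are determined by the solution, and for $q=3$ they are invariant under scaling. So the $2^{N-1}\ge2^{k^\delta}$ sequences with $\sigma_1=1$ give distinct pairs of solutions, or distinct classes of eigenfunctions.

When $\lambda=1$, testing the equation with $u$ gives $\Phi(u)\le\frac12\int_{\R^3}|u|^q\,dx\le k^{1/\delta}$. The remaining assertions follow by taking $k=\lfloor c^\delta\rfloor$ or $k=\lfloor\Lambda^\delta\rfloor$ and decreasing $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $V=\omega+\phi_u$, and define $s,Z,P,G$ as before. By Newton's theorem, $0\le s\le1$ and $Z$ increases to infinity. Identity \eqref{P} remains valid, now with $1<\kappa<2$. So $P'\le0$ wherever $Z\ge Z_*$, provided that $Z_*\ge\gamma/(\kappa-1)$.

Since $u$ has finite energy, Hardy's inequality shows that $r^{-\kappa/2}P$ is integrable at infinity. As $\kappa/2<1$ and $P$ is eventually monotone, $P(\infty)=0$. Hence $G\ge0$ wherever $Z\ge Z_*$.

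Take $Z_*$ large, and consider a gap between consecutive shells on which $Z\ge Z_*$. As in Lemma \ref{trans}, $uu'$ is negative at its inner end and positive at its outer end. So $uu'$ vanishes somewhere in the gap. At a point of the gap with $u'=0$ and $u\ne0$ we would have $G<0$, which is impossible. Thus $u$ has a zero in the gap. It has only one, because $w''$ has the sign of $w$ there. So the two shells have opposite signs.
\end{proof}

\end{document}
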